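\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\AF}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tX}{{\widetilde{X}}}
\newcommand{\bangle}[1]{\langle #1 \rangle}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\SPEC}{\mathbf{Spec}}
\DeclareMathOperator{\quot}{Quot}
\DeclareMathOperator{\divisor}{div}

\begin{document}

\title[Rational singularities via hyperplane cuts]{Rational
  singularities of T-varieties via hyperplane cuts}
\author{Claude}
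\date{Autonomous unpublished manuscript}

\thanks{{\it Key words}: torus actions, polyhedral divisors, rational
  singularities, Mayer--Vietoris sequence.}

\begin{abstract}
  Liendo and S\"u{\ss} expressed the higher direct images of the
  structure sheaf of a desingularization of an affine T-variety through
  its polyhedral divisor, and so characterized the T-varieties with
  rational singularities. We give a proof that uses no toric or toroidal
  geometry. Cutting the weight cone by a hyperplane yields a
  Mayer--Vietoris sequence, and repeated cuts reduce the theorem to the
  cohomology of projective space.

  The proof needs normal crossings only along the divisors whose
  coefficient has a non-integral vertex. The rationality of toric
  singularities comes out as a special case.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A normal toric variety always has rational singularities. This fails for
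torus actions without a dense orbit, as the cone over a plane cubic
shows. One would therefore like to read off rationality from the
combinatorial data of the action.

Let $T$ be a torus with character lattice $M$, and let $N$ be the dual
lattice. Altmann and Hausen \cite{AH06} describe each normal affine
variety with an effective $T$-action as $X=X[\DD]$, where $\DD$ is a
polyhedral divisor with tail cone $\sigma\subseteq N_\QQ$ on a variety
$Y$. Their construction also provides a modification $\tX\to X$ with
$\tX$ affine over $Y$. We recall it in Section~\ref{sec:prelim}.

Suppose that $Y$ is smooth and that the support of $\DD$ has simple
normal crossings (SNC). The central result of Liendo and S\"u{\ss}
\cite[Theorems 3.3 and 3.4]{LS10}, see also the earlier preprint
\cite{Lie09}, is that for any desingularization $\psi:W\to X$ the sheaf
$R^i\psi_*\OO_W$ corresponds to the module
\[
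  \bigoplus_{u\in\sigma^\vee\cap M}H^i(Y,\OO_Y(\DD(u))),
\]
so that $X$ has rational singularities exactly when these groups vanish
for $i>0$. This continues work of Watanabe \cite{Wat81} on
one-dimensional tori. Our aim is a simpler proof of the formula and the
criterion; the other classes of singularities treated in \cite{LS10} are
not considered here.

The substance of the theorem is that $\tX$ has rational singularities.
In \cite{Lie09,LS10}, and likewise in the survey \cite{AIPSV}, this rests
on three things. First, $\tX$ is formally isomorphic at each point to the
toric variety of a Cayley cone; a recent treatment by \'etale charts is
given in \cite{MN26}. Second, toric singularities are rational, a theorem
usually proved by constructing a regular subdivision of the cone and
computing its cohomology weight by weight \cite[Ch.~I]{KKMS73}. Third,
rationality can be transported along formal isomorphisms. One could
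appeal to Boutot's theorem \cite{Bou87} instead, but that result is deeper
than the toric one.

None of these ingredients is used below. In Section~\ref{sec:cuts} we
replace them by one observation on a $\ZZ$-graded domain $B$: a suitable
smooth model of $B_0$ is the union of a model of $B_{\geq0}$ and a model
of $B_{\leq0}$, and these two meet in a model of $B$
(Lemma~\ref{lem:cut}). The resulting Mayer--Vietoris sequence allows us
both to cut a weight cone and to glue it back. We cut until the divisor
is linear, and a cone on which it is linear can in turn be cut out of a
vector space, whose algebra is a Laurent polynomial ring. No
desingularization has to be described, and none has to carry a
$T$-action.

In Section~\ref{sec:direct} we clear denominators by a local Kummer cover
and deduce the theorem, under a slightly weaker hypothesis than in
\cite{LS10}. Apart from the construction of $X[\DD]$, Gordan's lemma and
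basic sheaf cohomology, we rely only on Theorem~\ref{thm:hironaka}:
desingularizations exist, compatibly with a finite group, and their
cohomology does not depend on the choice.

The passage from $B$ to $B_{\geq0}$ and $B_{\leq0}$ is an affine analogue
of Lerman's symplectic cut \cite{Ler95}, whose algebraic version is due
to Edidin and Graham \cite{EG96}. It also underlies the description of
hyperbolic surfaces by Flenner and Zaidenberg \cite{FZ03}. Braverman
\cite{Bra97} and Wu \cite{Wu98} compare the cohomology of a K\"ahler
manifold with that of its two cuts and its reduction. These are the
closest relatives of Lemma~\ref{lem:cut} known to us; we are not aware of
an earlier use of such a sequence to prove rationality. The Kummer cover
and Lemma~\ref{lem:galois} are standard, and the closing application of
the Leray spectral sequence is as in \cite{LS10}.

Throughout, $k$ is an algebraically closed field of characteristic zero.
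Varieties are integral, separated and of finite type over $k$. Cones are
rational, convex and polyhedral, and may contain lines unless they are
called pointed.

\section{Preliminaries}\label{sec:prelim}

Let $M$ and $N$ be dual lattices of rank $n$, and let
$\sigma\subseteq N_\QQ$ be a pointed cone. Its dual
$\sigma^\vee\subseteq M_\QQ$ has dimension $n$, and we write
$\sigma^\vee_M=\sigma^\vee\cap M$. Let $Y$ be a normal variety which is
projective over an affine variety.

A \emph{polyhedral divisor} $\DD=\sum_Z\Delta_Z\cdot Z$ assigns to each
prime divisor $Z\subset Y$ a polyhedron $\Delta_Z\subseteq N_\QQ$ with
tail cone $\sigma$, in such a way that $\Delta_Z=\sigma$ for almost all
$Z$. Writing $\Delta_Z^{(0)}$ for the set of vertices, we put
\[
  \DD(u)=\sum_Z\,\min_{v\in\Delta_Z^{(0)}}\bangle{u,v}\cdot Z
  \quad(u\in\sigma^\vee_M),
  \qquad
  \cA=\bigoplus_{u\in\sigma^\vee_M}\OO_Y(\DD(u))\,\chi^u .
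\]
Here $\OO_Y(D)$ means $\OO_Y(\lfloor D\rfloor)$. One calls $\DD$
\emph{proper} if each $\DD(u)$ is $\QQ$-Cartier and semiample, and is big
when $u$ lies in the interior of $\sigma^\vee$. The varieties we study
are defined by the following result.

\begin{theorem}[{\cite[Theorem 3.1]{AH06}}]\label{thm:AH}
  If $\DD$ is proper, then $\tX=\SPEC_Y\cA$ and
  $X[\DD]=\spec H^0(Y,\cA)$ are normal varieties, and the natural
  morphism $r:\tX\to X[\DD]$ is proper and birational.
\end{theorem}

We denote the projection by $q:\tX\to Y$. A \emph{desingularization} is a
proper birational morphism from a smooth variety. We use Hironaka's
results \cite{Hir64} in the form below; see
\cite[Theorem 3.36 and Proposition 3.9.1]{Kol07} for the equivariance in
(i), and \cite{CR11} for another proof of (ii).

\begin{theorem}\label{thm:hironaka}\
  \begin{enumerate}[\rm(i)]
  \item Every variety has a desingularization by a projective morphism.
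    If a finite group acts on the variety, this morphism can be chosen
    equivariant.
  \item If $f:V'\to V$ is a proper birational morphism of smooth
    varieties, then $f_*\OO_{V'}=\OO_V$ and $R^if_*\OO_{V'}=0$ for $i>0$.
    In particular, $f^*:H^i(V,\OO_V)\to H^i(V',\OO_{V'})$ is bijective
    for all $i$.
  \end{enumerate}
\end{theorem}

Any two desingularizations of a variety $X$ are dominated by a third. By
(ii), the sheaves $R^i\psi_*\OO_W$ are therefore the same for all
desingularizations $\psi:W\to X$. A normal variety has \emph{rational
singularities} if they vanish for $i>0$.

\section{Hyperplane cuts}\label{sec:cuts}

The degree zero part of a graded domain usually has a smaller field of
fractions than the domain itself. To compare the two, we keep the
function field fixed and let only the ring vary.

\begin{definition}
  Let $K$ be a finitely generated field extension of $k$, and let
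  $B\subseteq K$ be a finitely generated $k$-subalgebra. A \emph{model}
  of $B$ in $K$ is a smooth quasiprojective variety $V$ with function
  field $K$ such that $B\subseteq H^0(V,\OO_V)$ and $V\to\spec B$ is
  proper. We call $B$ \emph{acyclic} in $K$ if $H^i(V,\OO_V)=0$ for all
  $i>0$.
\end{definition}

Models exist: generators $f_1,\dots,f_e$ of the field $K$ define a
$K$-valued point of $\spec B\times\PP^e$, and we may desingularize the
closure of its image. Two models are dominated by a third, namely a
desingularization of the graph of the birational map between them. So by
Theorem~\ref{thm:hironaka}(ii) acyclicity can be tested on any one model.

Suppose that $B=\bigoplus_{j\in\ZZ}B_j$ is graded, and put
$B_+=\bigoplus_{j\geq0}B_j$ and $B_-=\bigoplus_{j\leq0}B_j$. The algebras
$B_0$, $B_+$ and $B_-$ are finitely generated, by Gordan's lemma applied
to the monomials in homogeneous generators of $B$.

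\begin{lemma}\label{lem:cut}
  Assume that $B_0$ is acyclic in $K$. Then $B$ is acyclic in $K$ if and
  only if both $B_+$ and $B_-$ are.
\end{lemma}

\begin{proof}
  Write $B_\pm=B_0[S_\pm]$, where $S_+$ and $S_-$ are finite sets of
  homogeneous elements of positive and of negative degree, respectively.
  Take a model $V$ of $B_0$. After desingularizing a graph, we may assume
  that each $f\in S_+\cup S_-$ is a morphism $V\to\PP^1$.

  For $S\subseteq S_+\cup S_-$, let $V_S\subseteq V$ be the open set
  where all $f\in S$ are finite. It is the preimage of
  $\spec B_0\times\AF^S$ under the proper morphism
  $V\to\spec B_0\times(\PP^1)^S$, and it maps into the closed subvariety
  $\spec B_0[S]$ of $\spec B_0\times\AF^S$. Thus $V_S$ is a model of
  $B_0[S]$. In particular, $V_\pm:=V_{S_\pm}$ is a model of $B_\pm$, and
  $V_+\cap V_-$ is a model of $B$.

  We claim that $V=V_+\cup V_-$. Otherwise some $f\in S_+$ and
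  $g\in S_-$, say of degrees $a$ and $-b$, take the value $\infty$ at a
  common point. Then so does $f^bg^a$. But this function lies in $B_0$,
  so it is regular on $V$, a contradiction.

  We obtain the Mayer--Vietoris sequence
  \[
    H^i(V,\OO)\to H^i(V_+,\OO)\oplus H^i(V_-,\OO)\to
    H^i(V_+\cap V_-,\OO)\to H^{i+1}(V,\OO),
  \]
  whose outer terms vanish for $i>0$.
\end{proof}

We apply the lemma to the algebras which locally describe a polyhedral
divisor with integral vertices. Let $R$ be the coordinate ring of a
smooth affine variety, let $t_1,\dots,t_l\in R$ be nonzero, and let
$F_1,\dots,F_l\subseteq N$ be finite nonempty sets. For $u\in M$ and a
cone $\omega\subseteq M_\QQ$ put
\[
  h_j(u)=\min_{v\in F_j}\bangle{u,v},\qquad
  g_u=\prod_{j=1}^l t_j^{-h_j(u)}\cdot\chi^u,\qquad
  B[\omega]=\bigoplus_{u\in\omega\cap M}R\,g_u .
\]
Since $h_j(u+u')\geq h_j(u)+h_j(u')$, we have $g_ug_{u'}\in Rg_{u+u'}$,
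so $B[\omega]$ is a subalgebra of $K=\quot R[M]$. It is finitely
generated by Gordan's lemma, because $\omega$ is a finite union of cones
on which all $h_j$ are linear.

\begin{proposition}\label{prop:integral}
  The algebra $B[\omega]$ is acyclic in $K$.
\end{proposition}

\begin{proof}
  We treat all choices of the $F_j$ and all cones $\omega$ in a linear
  subspace $L\subseteq M_\QQ$ at once, by induction on $d=\dim L$. If
  $v\in N$ does not vanish on $L$, we grade $B[\omega]$ by
  $\deg g_u=\bangle{u,v}$, with $R$ in degree zero. The degree zero part
  $B[\omega\cap v^\perp]$ is acyclic by induction, so Lemma~\ref{lem:cut}
  gives
  \begin{equation}\label{eq:cut}
    B[\omega]\text{ is acyclic}\iff
    B[\omega\cap\{v\geq0\}]\text{ and }B[\omega\cap\{v\leq0\}]
    \text{ are acyclic.}
  \end{equation}
  For $d=0$ there is no such $v$, and what follows needs no induction
  hypothesis.

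  Assume first that each $F_j$ is a single point, so that
  $g_ug_{u'}=g_{u+u'}$. Extend a basis $u_1,\dots,u_d$ of $L\cap M$ to a
  basis $u_1,\dots,u_n$ of $M$. Then
  $B[L]=R[g_{u_1}^{\pm1},\dots,g_{u_d}^{\pm1}]$ is a Laurent polynomial
  ring, and $K$ is generated over its fraction field by the algebraically
  independent elements $g_{u_{d+1}},\dots,g_{u_n}$. Hence
  $\spec B[L]\times\PP^{n-d}$ is a model, and $B[L]$ is acyclic. The cone
  $\omega$ is cut out of $L$ by finitely many inequalities $v\geq0$, so
  $B[\omega]$ is acyclic by the implication ``$\Rightarrow$''
  in~\eqref{eq:cut}.

  In general, cut $\omega$ successively along all hyperplanes
  $(v-v')^\perp$ which do not contain $L$, where $v$ and $v'$ belong to
  the same $F_j$. On each resulting cone, every $h_j$ is given by a
  single point of $F_j$, so the algebra of this cone is acyclic by the
  first case. Now $B[\omega]$ is acyclic by the implication
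  ``$\Leftarrow$'' in~\eqref{eq:cut}.
\end{proof}

\begin{example}
  For $R=k$, $l=0$ and $\omega=\sigma^\vee$, the proposition says that
  affine toric varieties have rational singularities. For $N=\ZZ$, $l=1$,
  $F_1=\{0,1\}$ and $\omega=\QQ$, the algebra is $R[x,y]/(xy-t_1)$. A
  single cut splits it into $R[x]$ and $R[y]$, with degree zero part $R$.
  So it has rational singularities, however singular the divisor of
  $t_1$ may be.
\end{example}

\section{Higher direct images}\label{sec:direct}

To allow non-integral vertices we pass to a finite cover. The next lemma
is a form of the classical fact that finite quotients preserve rational
singularities, cf.\ \cite{Vie77} and \cite[Proposition 5.13]{KM98}. It
too follows directly from Theorem~\ref{thm:hironaka}.

\begin{lemma}\label{lem:galois}
  Let $K'/K$ be a finite Galois extension, and let $B\subseteq K$ and
  $B'\subseteq K'$ be finitely generated algebras such that $B'$ is an
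  integral extension of $B$. If $B'$ is acyclic in $K'$, then $B$ is
  acyclic in $K$.
\end{lemma}

\begin{proof}
  Let $G$ be the Galois group and $V$ a model of $B$. Let $V'$ be a
  $G$-equivariant projective desingularization of the normalization of
  $V$ in $K'$. The elements of $B'$ are integral over $B$, hence regular
  on $V'$, and so $V'$ is a model of $B'$. As $V'$ is quasiprojective,
  the quotient $Q=V'/G$ exists. It is proper and birational over $V$, and
  $H^i(Q,\OO)=H^i(V',\OO)^G=0$ for $i>0$. If $V''\to Q$ is a
  desingularization, the composition
  \[
    H^i(V,\OO)\to H^i(Q,\OO)\to H^i(V'',\OO)
  \]
  is bijective by Theorem~\ref{thm:hironaka}(ii). Thus $H^i(V,\OO)=0$ for
  $i>0$.
\end{proof}

\begin{definition}
  The \emph{fractional support} of a polyhedral divisor $\DD$ is the sum
  of the prime divisors $Z$ with $\Delta_Z^{(0)}\not\subseteq N$.
\end{definition}

An SNC polyhedral divisor in the sense of \cite[Definition 2.2]{LS10} is
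proper, lives on a smooth variety, and has all $Z$ with
$\Delta_Z\neq\sigma$ among the components of one SNC divisor. As
$\sigma^{(0)}=\{0\}$, its fractional support is SNC. The two theorems
below therefore contain \cite[Theorems 3.3 and 3.4]{LS10}.

\begin{theorem}\label{thm:direct}
  Let $\DD$ be a proper polyhedral divisor with SNC fractional support on
  a smooth variety $Y$, and let $\psi:W\to X[\DD]$ be any
  desingularization. For all $i\geq0$, the sheaf $R^i\psi_*\OO_W$
  corresponds to the $H^0(Y,\cA)$-module
  \[
    H^i(Y,\cA)=\bigoplus_{u\in\sigma^\vee_M}H^i(Y,\OO_Y(\DD(u))).
  \]
\end{theorem}

\begin{proof}
  Let $K$ be the function field of $\tX$. We first show that each closed
  point $y\in Y$ has an affine neighborhood $U$ such that $B=H^0(U,\cA)$
  is acyclic in $K$.

  Let $Z_1,\dots,Z_l$ be the prime divisors through $y$ with
  $\Delta_{Z_j}\neq\sigma$, numbered so that $Z_1,\dots,Z_s$ are those in
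  the fractional support. Choose $U=\spec R$ so small that it meets no
  other $Z$ with $\Delta_Z\neq\sigma$, and that $Z_j\cap U=\divisor(t_j)$
  for some $t_j\in R$. By the SNC hypothesis we may also assume that
  $(t_1,\dots,t_s):U\to\AF^s$ is smooth. Then $K=\quot R[M]$ and
  \[
    B=\bigoplus_{u\in\sigma^\vee_M}R\cdot\prod_{j=1}^l
    t_j^{-\lfloor h_j(u)\rfloor}\cdot\chi^u,
    \qquad\text{where}\quad
    h_j(u)=\min_{v\in\Delta_{Z_j}^{(0)}}\bangle{u,v}.
  \]

  Pick integers $m_j\geq1$ with $F_j:=m_j\Delta_{Z_j}^{(0)}\subseteq N$,
  taking $m_j=1$ for $j>s$, and let
  \[
    R'=R[\tau_1,\dots,\tau_l]/(\tau_1^{m_1}-t_1,\dots,\tau_l^{m_l}-t_l).
  \]
  The morphism $(\tau_1,\dots,\tau_s):\spec R'\to\AF^s$ is a base change
  of $U\to\AF^s$, so $\spec R'$ is smooth. It is also connected: it is
  finite and flat over $U$, so each component maps onto $U$, and only one
  point lies over $y$. By Proposition~\ref{prop:integral}, applied to
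  $R'$, the $\tau_j$ and the $F_j$, the algebra
  \[
    B'=\bigoplus_{u\in\sigma^\vee_M}R'g_u,
    \qquad\text{where}\quad
    g_u=\prod_{j=1}^l\tau_j^{-m_jh_j(u)}\cdot\chi^u,
  \]
  is acyclic in the Galois extension $K'=K(\tau_1,\dots,\tau_s)$ of $K$.
  It contains $B$ because $\lfloor h_j(u)\rfloor\leq h_j(u)$. It is
  integral over $B$ because $R'$ is finite over $R$ and, with
  $m=m_1\cdots m_l$, we have
  $g_u^m=\prod_jt_j^{-h_j(mu)}\cdot\chi^{mu}\in B$. So $B$ is acyclic by
  Lemma~\ref{lem:galois}.

  Since the choice of $W$ does not matter, we may take
  $\psi=r\circ\varphi$ for a projective desingularization
  $\varphi:W\to\tX$. Put $p=q\circ\varphi:W\to Y$. For $U$ as above,
  $p^{-1}(U)$ is a model of $B$. Hence $R^ip_*\OO_W=0$ for $i>0$, by
  \cite[III.8.5]{Har77}. Moreover $p_*\OO_W=q_*\OO_\tX=\cA$, as $\tX$ is
  normal. The Leray spectral sequence of $p$ now gives isomorphisms of
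  $H^0(Y,\cA)$-modules
  \[
    H^i(W,\OO_W)\simeq H^i(Y,\cA),\qquad i\geq0.
  \]
  As $X[\DD]$ is affine, $R^i\psi_*\OO_W$ is the sheaf of the module on
  the left, again by \cite[III.8.5]{Har77}.
\end{proof}

The criterion for rationality can be read off from this formula.

\begin{theorem}\label{thm:rational}
  Let $\DD$ be a proper polyhedral divisor with SNC fractional support on
  a smooth variety $Y$. The singularities of $X[\DD]$ are rational
  precisely when
  \[
    H^i(Y,\OO_Y(\DD(u)))=0\qquad\text{for all }u\in\sigma^\vee_M
    \text{ and }1\leq i\leq\dim Y.
  \]
\end{theorem}

\begin{proof}
  The variety $X[\DD]$ is normal. By Theorem~\ref{thm:direct}, its
  singularities are thus rational if and only if the displayed groups
  vanish for all $i>0$. For $i>\dim Y$ they always do
  \cite[III.2.7]{Har77}.
\end{proof}

\end{document}
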